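\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Conlon--Fox--Pham theorem on subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of the following theorem of Conlon, Fox and Pham: the subset sums of any $m \ge C_k n^{1/k}$ distinct elements of $\{1,2,\dots,n\}$ contain a proper homogeneous generalized arithmetic progression of some dimension $d \le k-1$ and size at least $c_k m^{d+1}$. The proof uses only the pigeonhole principle and linear algebra and, in particular, avoids Freiman's theorem. With one further pigeonhole argument, we also recover the structure theorem that underlies recent work on non-averaging sets.
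\end{abstract}

\section{Introduction}

How much additive structure must there be among the subset sums of a large set $A \subseteq [n] := \{1,2,\dots,n\}$? Once $|A|$ exceeds a fixed power of $n$, theorems of Szemer\'edi and Vu~\cite{SV,SV2} and of Conlon, Fox and Pham~\cite{CFP1,CFP} give an answer which is sharp up to constant factors. The purpose of this paper is to show that these theorems can be proved from first principles in a few pages.

\subsection{Homogeneous progressions in subset sums}

Write $\sigma(S)$ for the sum of a finite set $S$ of integers and let
\[
\Sigma(A) = \{\sigma(S) : S \subseteq A\}.
\]
A \emph{generalized arithmetic progression}, or \emph{GAP}, of \emph{dimension} $d$ is a set of integers presented as $\{x + \sum_{i=1}^d n_i q_i : 0 \le n_i < L_i\}$, where all parameters are integers. It is \emph{proper} when different choices of $(n_1,\dots,n_d)$ give different elements and \emph{homogeneous} when $x$ is a multiple of $\gcd(q_1,\dots,q_d)$.

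Freiman~\cite{Frei} and S\'ark\"ozy~\cite{Sar} found homogeneous arithmetic progressions of length $n$ in $\Sigma(A)$ whenever $|A| \ge C\sqrt{n \log n}$. Szemer\'edi and Vu~\cite{SV} removed the logarithm at the cost of homogeneity, which was later restored by Conlon, Fox and Pham~\cite{CFP1}. For sparser sets, one has to allow progressions of higher dimension. The sharp result here is again due to Szemer\'edi and Vu~\cite{SV2}, and its homogeneous form, which contains all of the results just mentioned, is the main theorem of~\cite{CFP}.

\begin{thm}[Conlon--Fox--Pham {\cite[Theorem 1.4]{CFP}}]\label{thm:main}
Let $k$ be a positive integer. There exist $C, c > 0$, depending only on $k$, such that whenever $A \subseteq [n]$ has $m \ge Cn^{1/k}$ elements, one can find in $\Sigma(A)$ a proper homogeneous GAP of some dimension $d \le k-1$ with at least $cm^{d+1}$ elements.
\end{thm}

The proof in~\cite{CFP} first describes the iterated sumsets of $A$ by means of the Freiman--Bilu theorem~\cite{Bilu}. It then passes to a stable subset of $A$, partitions this subset at random, grows the subset sums of each part greedily and combines the parts through a multidimensional version of a theorem of Lev. This yields a structure theorem (Theorem~\ref{thm:structure} below), from which Theorem~\ref{thm:main} is obtained by a further geometric argument. Recently, Jin and Mao~\cite[Section 5]{JM} gave a streamlined, algorithmic version of the proof of the structure theorem, which dispenses with the random partition and with several non-constructive definitions.

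We take a different route, which needs no inverse theorem and no estimate on the growth of subset sums. It goes through the following statement. A \emph{symmetric GAP} with \emph{radii} $w_1,\dots,w_d > 0$ is a GAP presented as
\[
P = \Big\{\sum_{i=1}^d n_i q_i : n_i \in \Z,\ |n_i| \le w_i\Big\}.
\]
We write $\lambda P$ for the result of multiplying every radius by $\lambda$, and we set $\gcd(P) = \gcd(q_1,\dots,q_d)$. A translate $x + \lambda P$ is then homogeneous exactly when $\gcd(P)$ divides $x$. We regard $\{0\}$ as a symmetric GAP of dimension $0$.

\begin{thm}\label{thm:core}
For each $0 < \delta < 1$, there exist $0 < c < 1$, $D$ and $n_0$ with the following property. If $n \ge n_0$, $A \subseteq [n]$ and $s \ge n^\delta$, then there are a set $A' \subseteq A$ with $|A'| \le s$ and a symmetric GAP $P$, with integer radii and dimension at most $D$, such that
\[
A \setminus A' \subseteq P, \qquad csP \text{ is proper} \qquad \text{and} \qquad \Sigma(A') \text{ contains a translate of } csP.
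\]
\end{thm}

No logarithmic factor is lost in this statement, so we may take $s$ to be a constant fraction of $|A|$. This immediately gives a GAP of the size required in Theorem~\ref{thm:main}, and a small set of elements held in reserve is enough to shift it to a homogeneous position.

The proof of Theorem~\ref{thm:core} has four steps.
\begin{enumerate}
\item We repeatedly remove maximal dissociated subsets from $A$. The subset sums of the removed set $G$ contain a translate of a large dilate of a GAP of dimension $O(\log n)$, and this GAP contains $A \setminus G$.
\item We factor out all linear relations with small coefficients among the differences of this GAP. By the pigeonhole principle, the dimension drops to $O(1/\delta)$, so the elements of $A \setminus G$ become vectors in a lattice of bounded rank.
\item We repeatedly remove bases of maximum volume from these vectors. Subset sums of the removed vectors approximate every point in a translate of a large dilate of the convex hull of the others, and $G$ corrects the error.
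\item We replace the lattice points of this convex body by a proper GAP.
\end{enumerate}

Most of the individual devices are well known. Decomposition into dissociated sets is a standard technique, used for instance by Bourgain~\cite{Bou}. For a single difference, Step 1 gives an arithmetic progression of length $\Omega(|A|/\log n)$ in $\Sigma(A)$, which is Schoen's improvement~\cite{Sch} of a bound of Erd\H{o}s and S\'ark\"ozy~\cite{ES}. The quotient in Step 2 is in the spirit of the universal ambient group of a set (see~\cite[Chapter 5]{TVbook}). Step 3 rests on classical lemmas of Auerbach and of Shapley and Folkman (see~\cite{Starr}), and the idea of letting one part of $A$ absorb the rounding error of another comes from~\cite[Section 4]{CFP}. Step 4 is a John-type theorem of Tao and Vu~\cite{TV}. Dividing out common factors and reserving elements to correct residues are also familiar from work on dense subset sums, such as~\cite{GM}. What appears to be new is that Steps 1 and 2 together can replace the whole additive-combinatorial part of the earlier proofs. All the lemmas we use, including the classical ones, are proved below.

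\subsection{The structure theorem}

For some applications, one wants the set $A'$ to lie inside $P$ as well. This is provided by the structure theorem of~\cite{CFP}, a principal tool in Pham and Zakharov's proof~\cite{PZ} that the largest non-averaging subset of $[n]$ has size $n^{1/4+o(1)}$.

\begin{thm}[Conlon--Fox--Pham {\cite[Theorem 1.5]{CFP}}]\label{thm:structure}
Given $\beta > 1$ and $0 < \eta < 1$, there exist $c, D > 0$ with the following property. Suppose that $A \subseteq [n]$ has $m \ge 2$ elements, $n \le m^\beta$ and $m^\eta \le s \le cm/\log m$. Then there are sets $A' \subseteq \hat{A} \subseteq A$, with $|A'| \le s$ and $|\hat{A}| \ge m - c^{-1}s\log m$, and a proper symmetric GAP $P \supseteq \hat{A} \cup \{0\}$ of dimension at most $D$ such that $csP$ is proper and has a homogeneous translate in $\Sigma(A')$.
\end{thm}

We do not need this result for Theorem~\ref{thm:main}. However, it too follows quickly from Theorem~\ref{thm:core}, as we show in Section~\ref{sec:structure}.

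\subsection*{Notation}

Logarithms are to base two, except for the natural logarithm $\ln$. A set $K$ is \emph{symmetric} if $K = -K$. For a convex set $K$, we write $\lambda K$ for its dilate by $\lambda$. A \emph{lattice} in a finite-dimensional real vector space $V$ is a discrete subgroup which spans $V$. We use without comment the fact that if a subspace $W$ is spanned by vectors of a lattice $\Lambda$, then the image of $\Lambda$ in $V/W$ is again a lattice.

\section{Dissociated sets and short relations}

This section carries out Steps 1 and 2. In Subsection~\ref{subsec:dissociated}, we represent almost all of $A$ by vectors in dimension $O(\log n)$, in such a way that the few remaining elements can supply any short integer vector. In Subsection~\ref{subsec:relations}, we bring the dimension down to a constant.

\subsection{Removing dissociated sets}\label{subsec:dissociated}

A finite set of integers is \emph{dissociated} if its subsets have pairwise distinct sums.

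\begin{lem}\label{lem:peel}
Let $n \ge 2$ and $t \ge 1$ be integers, let $\ell = \lfloor 2\log n \rfloor$ and let $A \subseteq [n]$. Then there are a set $G \subseteq A$ with $|G| \le 3t\ell^2$ and elements $y_1,\dots,y_r \in [n]$ with $0 \le r \le \ell$ such that the linear map $\phi : \R^r \to \R$ given by $\phi(z) = \sum_{i=1}^r z_i y_i$ has the following properties:
\begin{enumerate}
\item $A \setminus G \subseteq \phi(\{-1,0,1\}^r)$.
\item $\Sigma(G)$ contains a translate of $\phi([-t,t]^r \cap \Z^r)$.
\end{enumerate}
\end{lem}

\begin{proof}
A dissociated set $S \subseteq [n]$ satisfies $2^{|S|} \le 1 + n(n+1)/2 \le n^2$, so $|S| \le \ell$. Let $T = 2t\ell$. For $j = 1,\dots,T+1$ in turn, let $S_j$ be a maximal dissociated subset of $A \setminus (S_1 \cup \dots \cup S_{j-1})$, allowing $S_j$ to be empty if $A$ has been exhausted. Let $G = S_1 \cup \dots \cup S_{T+1}$, so that $|G| \le (T+1)\ell \le 3t\ell^2$, and write $S_{T+1} = \{y_1,\dots,y_r\}$.

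If $a \in A \setminus (S_1 \cup \dots \cup S_j)$, then, by maximality, two different subsets of $S_j \cup \{a\}$ have the same sum. Since $S_j$ is dissociated, exactly one of them contains $a$. Hence,
\begin{equation}\label{eq:difference}
a \in \Sigma(S_j) - \Sigma(S_j).
\end{equation}
Taking $j = T+1$ gives the first property.

For the second, \eqref{eq:difference} shows that $\Sigma(S_j)$ contains a translate of $\{0,y_i\}$ for every $j \le T$ and every $i \le r$. As $2tr \le T$, we may assign to each $y_i$ its own $2t$ of the sets $S_1,\dots,S_T$. These sets are disjoint, so $\Sigma(G)$ contains a translate of $\{\sum_i n_i y_i : 0 \le n_i \le 2t\}$, which is a translate of $\phi([-t,t]^r \cap \Z^r)$.
\end{proof}

\subsection{Reducing the dimension}\label{subsec:relations}

The map $\phi$ sends a large box into a short interval, so its kernel contains many short vectors. Because these vectors are short, we can factor them out without losing the second property in Lemma~\ref{lem:peel}.

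\begin{lem}\label{lem:model}
Let $0 < \delta < 1$, let $n$ be sufficiently large in terms of $\delta$ and let $A \subseteq [n]$. Then there are a set $G \subseteq A$ with $|G| \le n^\delta/2$, an integer $0 \le d \le 1 + 4/\delta$, a linear map $\psi : \R^d \to \R$ with $\psi(\Z^d) \subseteq \Z$ and a symmetric convex set $K \subseteq \R^d$ such that:
\begin{enumerate}
\item Every $a \in A \setminus G$ equals $\psi(v_a)$ for some $v_a \in K \cap \Z^d$.
\item $\Sigma(G)$ contains a translate of $\psi(2dK \cap \Z^d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell = \lfloor 2\log n\rfloor$ and $u = \lceil n^{\delta/2} \rceil$, and apply Lemma~\ref{lem:peel} with $t = 3\ell u$. For $n$ large, $|G| \le 9\ell^3 u \le n^\delta/2$. Call $z \in [-u,u]^r \cap \Z^r$ a \emph{short relation} if $\phi(z) = 0$. Let $W$ be the real span of the short relations and let $d = r - \dim W$.

Choose $d$ of the standard basis vectors of $\R^r$ which are linearly independent modulo $W$, and consider their combinations with coefficients in $\{0,1,\dots,u\}$. These have distinct images under $\phi$, since otherwise the difference of two of them would be a short relation outside $W$. The images are integers in $[0,dun]$ and $d \le \ell \le n$, so
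\[
(u+1)^d \le dun + 1 \le (u+1)n^2.
\]
As $u \ge n^{\delta/2}$, it follows that $d \le 1 + 4/\delta$.

Let $\pi : \R^r \to \R^r/W$ be the quotient map. Choosing a basis of the lattice $\pi(\Z^r)$, we identify $\R^r/W$ with $\R^d$ and $\pi(\Z^r)$ with $\Z^d$. Since $\phi$ vanishes on $W$, we have $\phi = \psi \circ \pi$ for a linear map $\psi$ with $\psi(\Z^d) \subseteq \Z$. Let $K = \pi([-1,1]^r)$. The first property now follows from the first property in Lemma~\ref{lem:peel}.

For the second, it is enough to show that every $v \in 2dK \cap \Z^d$ is the image under $\pi$ of a point of $[-t,t]^r \cap \Z^r$. Write $v = \pi(z) = \pi(p)$ with $z \in \Z^r$ and $p \in [-2d,2d]^r$. Then $z - p \in W$, so $z - p = \sum_j \lambda_j z_j$ for at most $r$ short relations $z_j$ and real numbers $\lambda_j$. The integer point
\[
z - \sum_j \lfloor \lambda_j \rfloor z_j = p + \sum_j (\lambda_j - \lfloor \lambda_j \rfloor) z_j
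\]
maps to $v$, and its coordinates have absolute value at most $2d + ru \le t$.
\end{proof}

\section{Vectors, lattices and progressions}

In this section, we prove the standard geometric facts needed for Steps 3 and 4.

\subsection{Bases and rounding}

The first lemma is a form of Auerbach's lemma.

\begin{lem}\label{lem:auerbach}
For any finite family $(v_a)_{a \in B}$ of vectors in $\R^d$, there is $E \subseteq B$ with $|E| \le d$ such that every $v_a$ lies in the parallelepiped $\{\sum_{e \in E} \lambda_e v_e : |\lambda_e| \le 1\}$.
\end{lem}

\begin{proof}
Among all subfamilies which form a basis of the span of the family, choose one, $(v_e)_{e \in E}$, whose parallelepiped has maximum volume. If $v_a = \sum_{e \in E} \lambda_e v_e$, then replacing $v_e$ by $v_a$ multiplies this volume by $|\lambda_e|$, so $|\lambda_e| \le 1$.
\end{proof}

The second is a special case of the Shapley--Folkman lemma.

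\begin{lem}\label{lem:round}
Let $(v_e)_{e \in E}$ be a finite family of vectors in a non-empty symmetric convex set $K \subseteq \R^d$ and let $p = \sum_{e \in E} \lambda_e v_e$, where $0 \le \lambda_e \le 1$. Then $p - \sum_{e \in I} v_e \in dK$ for some $I \subseteq E$.
\end{lem}

\begin{proof}
If more than $d$ of the coefficients $\lambda_e$ lie strictly between $0$ and $1$, then the corresponding vectors are linearly dependent. We can therefore vary these coefficients, without changing $p$, until one of them reaches $0$ or $1$. Repeat this until at most $d$ coefficients lie strictly between $0$ and $1$, and take $I = \{e : \lambda_e = 1\}$.
\end{proof}

\subsection{Proper progressions from lattices}

Let $\Lambda$ be a lattice in a normed space $V$ and let $v \in \Lambda$ be non-zero. We write $\bar{z}$ and $\bar{\Lambda}$ for the images of $z$ and $\Lambda$ in $V/\R v$, which carries the quotient norm $\|\bar{z}\| = \min_{\lambda \in \R} \|z + \lambda v\|$. Rounding the optimal $\lambda$ to the nearest integer shows that every point of $\bar{\Lambda}$ equals $\bar{z}$ for some $z \in \Lambda$ with
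\begin{equation}\label{eq:lift}
\|z\| \le \|\bar{z}\| + \|v\|/2.
\end{equation}
We use this twice, first in Hermite's classical construction of a reduced basis.

\begin{lem}\label{lem:basis}
Every lattice $\Lambda$ in a $d$-dimensional normed space has a basis $b_1,\dots,b_d$ such that $\sum_i |x_i|\,\|b_i\| \le 5^d \|x\|$ for every vector $x = \sum_i x_i b_i$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d = 0$ being trivial. Let $b_1$ be a shortest non-zero vector of $\Lambda$ and let $\bar{b}_2,\dots,\bar{b}_d$ be the basis of $\bar{\Lambda} \subseteq V/\R b_1$ given by the induction hypothesis, where $V$ is the ambient space. Lift it to $b_2,\dots,b_d \in \Lambda$ using \eqref{eq:lift}. Since $\|b_1\| \le \|b_i\|$, we get $\|b_i\| \le 2\|\bar{b}_i\|$ for $i \ge 2$, and since $\Lambda \cap \R b_1 = \Z b_1$, the vectors $b_1,\dots,b_d$ form a basis of $\Lambda$. For $x = \sum_i x_i b_i$, we have
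\[
\sum_{i \ge 2} |x_i|\,\|b_i\| \le 2 \cdot 5^{d-1}\|\bar{x}\| \le 2 \cdot 5^{d-1}\|x\|.
\]
The triangle inequality then gives $|x_1|\,\|b_1\| \le (1 + 2 \cdot 5^{d-1})\|x\|$, and $1 + 4 \cdot 5^{d-1} \le 5^d$.
\end{proof}

The next lemma and its proof by rank reduction follow Tao and Vu~\cite{TV}. Let $\kappa_d = 2d \cdot 5^d$.

\begin{lem}\label{lem:john}
Let $\Lambda$ be a lattice in a $d$-dimensional normed space $V$ and let $\psi : V \to \R$ be a linear map with $\psi(\Lambda) \subseteq \Z$. Then there is a proper symmetric GAP $Q$ of dimension at most $d$ such that
\[
Q \subseteq \{\psi(z) : z \in \Lambda,\ \|z\| \le 1\} \qquad \text{and} \qquad \psi(z) \in (\kappa_d\|z\|)Q \ \text{ for all } z \in \Lambda.
\]
\end{lem}

\begin{proof}
Again we use induction on $d$, taking $Q = \{0\}$ when $d = 0$.

Suppose first that $\psi(v) = 0$ for some non-zero $v \in \Lambda$ with $\|v\| \le 1$. Then $\psi$ factors through $V/\R v$. Let $Q$ be obtained by applying the induction hypothesis to $\bar{\Lambda}$, with the norm $2\|\cdot\|$. By \eqref{eq:lift}, each point of $\bar{\Lambda}$ with $2\|\bar{z}\| \le 1$ lifts to a point of $\Lambda$ of norm at most $1$, which gives the first conclusion. The second holds because $\kappa_{d-1} \cdot 2\|\bar{z}\| \le \kappa_d\|z\|$.

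If there is no such $v$, then $\psi$ is injective on $\{z \in \Lambda : \|z\| \le 1/2\}$. Take the basis from Lemma~\ref{lem:basis} and let $Q$ have differences $q_i = \psi(b_i)$ and radii $w_i = 1/(2d\|b_i\|)$. Whenever $|n_i| \le w_i$ for all $i$, we have $\|\sum_i n_i b_i\| \le 1/2$, so $Q$ is proper and satisfies the first conclusion. For the second, any $z = \sum_i z_i b_i \in \Lambda$ has $|z_i| \le 5^d\|z\|/\|b_i\| = \kappa_d\|z\| w_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:core}}

It remains to carry out Step 3 and put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $G$, $d$, $\psi$, $K$ and $(v_a)_{a \in A \setminus G}$ be as in Lemma~\ref{lem:model}, and fix $x_0$ with
\begin{equation}\label{eq:absorb}
x_0 + \psi(2dK \cap \Z^d) \subseteq \Sigma(G).
\end{equation}
Let $D = \lfloor 1 + 4/\delta \rfloor \ge d$ and $N = \lfloor s/(2D) \rfloor$, noting that $N \ge s/(4D)$ for $n$ large. For $j = 1,\dots,N$ in turn, let $E_j$ be the set obtained by applying Lemma~\ref{lem:auerbach} to the vectors $v_a$ with $a \in A \setminus (G \cup E_1 \cup \dots \cup E_{j-1})$. Set
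\[
E = E_1 \cup \dots \cup E_N, \qquad A' = G \cup E, \qquad B = A \setminus A'.
\]
Then $|A'| \le n^\delta/2 + DN \le s$. If $B$ is empty, we may take $P = \{0\}$, so assume that it is not. Let $H$ be the convex hull of $\{\pm v_a : a \in B\}$. We claim that
\begin{equation}\label{eq:convex}
\Sigma(A') \text{ contains a translate of } \psi\big(\tfrac{N}{2}H \cap \Z^d\big).
\end{equation}

To see this, let $p = \frac12\sum_{e \in E} v_e$ and use Lemma~\ref{lem:round} to fix $I_0 \subseteq E$ with $p - \sum_{e \in I_0} v_e \in dK$. Now let $z \in \frac{N}{2}H \cap \Z^d$. The parallelepiped of each $E_j$ is symmetric and convex and contains $v_a$ for all $a \in B$, so it contains $H$. Hence, for each $j$, the vector $z/N$ is a combination of $(v_e)_{e \in E_j}$ with coefficients in $[-\frac12,\frac12]$. Summing over $j$, we see that $p + z$ is a combination of $(v_e)_{e \in E}$ with coefficients in $[0,1]$. By Lemma~\ref{lem:round}, there is $I \subseteq E$ with $p + z - \sum_{e \in I} v_e \in dK$, and so
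\[
z + \sum_{e \in I_0} v_e - \sum_{e \in I} v_e \in 2dK \cap \Z^d.
\]
By \eqref{eq:absorb}, $x_0 + \psi(z) + \sigma(I_0) - \sigma(I) \in \Sigma(G)$. Since $I$ is disjoint from $G$, this gives $x_0 + \sigma(I_0) + \psi(z) \in \Sigma(A')$. As $x_0 + \sigma(I_0)$ does not depend on $z$, we have proved \eqref{eq:convex}.

Let $V$ be the span of $H$, equipped with the norm whose unit ball is $\frac{N}{2}H$, and apply Lemma~\ref{lem:john} to the lattice $V \cap \Z^d$. We obtain a proper symmetric GAP $Q$ of dimension at most $D$ which, by \eqref{eq:convex}, has a translate in $\Sigma(A')$. Each $a \in B$ has $\|v_a\| \le 2/N \le 8D/s$. Therefore, with $c = 1/(8D\kappa_D)$, the GAP $P = (cs)^{-1}Q$ contains $B$ and satisfies $csP = Q$. Finally, round each radius of $P$ down to an integer and discard the directions whose radius becomes zero. This leaves the set $P$ unchanged and can only shrink the range of coefficients allowed in $csP$, so all the required properties hold.
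\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We will apply Theorem~\ref{thm:core} with $s$ proportional to $m$. To obtain homogeneity, we first arrange that $\gcd(P)$ will be small and set aside enough elements to correct any residue to any small modulus.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $n \ge m \ge C$, by taking $C$ large we may assume that $n \le m^k$ and that $m$ and $n$ are sufficiently large in terms of $k$. Let $u = m^{1/4}$.

Start with $B = A$. As long as some integer $q > u$ divides at least half of the elements of $B$, replace $B$ by $\{b/q : b \in B,\ q \mid b\}$. After $j$ replacements, $B$ is a non-empty set of positive integers which are at most $n/u^j$, so $j \le 4k$. The process therefore ends with a set $B \subseteq [n]$ such that $|B| \ge 2^{-4k}m$, no integer $q > u$ divides at least half of the elements of $B$, and $\{gb : b \in B\} \subseteq A$ for some positive integer $g$. Multiplying a GAP by $g$ preserves its dimension, size, properness and homogeneity, so it suffices to find the required GAP in $\Sigma(B)$.

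Form a reserve $R \subseteq B$ as follows. For each positive integer $q \le u$ and each residue class modulo $q$, put into $R$ any $q$ elements of $B$ from that class, or all of them if there are fewer than $q$. Then $|R| \le u^3 = m^{3/4} \le |B|/4$.

Apply Theorem~\ref{thm:core} to $B \setminus R$ with $\delta = 1/(2k)$ and $s = |B|/4 \ge m^{3/4} \ge n^\delta$, and write $c_0$ and $D$ for the constants. We obtain $B' \subseteq B \setminus R$ with $|B'| \le s$, an integer $x$ and a symmetric GAP $P \supseteq B \setminus (R \cup B')$ of dimension $d \le D$ such that $c_0sP$ is proper and
\[
x + c_0sP \subseteq \Sigma(B').
\]
Since $P$ contains at least half of $B$, we have $d \ge 1$, and $q = \gcd(P)$ divides at least half of the elements of $B$. Hence, $q \le u$.

As $0 \in c_0sP$, we have $x = \sigma(S)$ for some $S \subseteq B'$. A residue class modulo $q$ which meets $S$ contains an element of $B \setminus R$, so it contains at least $q$ elements of $R$. We can therefore choose $R' \subseteq R$ such that the number of elements of $S \cup R'$ in each residue class modulo $q$ is a multiple of $q$. Then $q$ divides $x + \sigma(R')$, so
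\[
Q = x + \sigma(R') + c_0sP
\]
is a proper homogeneous $d$-dimensional GAP contained in $\Sigma(B)$.

Let $w_1,\dots,w_d$ be the radii of $P$. Since these are positive integers, $|B|/2 \le |P| \le 3^d\prod_i w_i$. By properness,
\[
|Q| = \prod_{i=1}^d \big(2\lfloor c_0sw_i \rfloor + 1\big) \ge (c_0s)^d\prod_{i=1}^d w_i \ge \Big(\frac{c_0s}{3}\Big)^d \, \frac{|B|}{2} \ge cm^{d+1},
\]
where $c = (2^{-4k}c_0/12)^{D+1}$ does not depend on $C$. On the other hand,
\[
|Q| \le |\Sigma(B)| \le mn + 1 \le 2C^{-k}m^{k+1}.
\]
If $C^k > 2/c$, these two bounds force $d \le k-1$, completing the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

As in~\cite{CFP}, we discard elements until the iterated sumsets of what remains are stable. Here it is enough to apply Theorem~\ref{thm:core} repeatedly and to find one step at which a suitable sumset shrinks by a factor of less than two. For a set $X$ of integers and a positive integer $h$, we write $hX$ for the set of sums of $h$ not necessarily distinct elements of $X$. For symmetric GAPs with integer radii, this agrees with our earlier notation.

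\begin{proof}[Proof of Theorem \ref{thm:structure}]
The hypotheses imply that $n \ge m \ge 1/c$, so, by taking $c$ small, we may assume that $n$ is sufficiently large in terms of $\beta$ and $\eta$. Let $\delta = \eta/\beta$, so that $s \ge n^\delta$, and let $c_0$ and $D$ be the corresponding constants from Theorem~\ref{thm:core}. Let $L = \lceil 2\log n \rceil$ and $M = \lceil 6/\delta \rceil$.

Set $A_0 = A$. For $0 \le j < L$, apply Theorem~\ref{thm:core} to $A_j$ to obtain $A_j'$ and $P_j$, and set $A_{j+1} = A_j \setminus A_j'$. The symmetric sets $X_j = A_j \cup (-A_j) \cup \{0\}$ then satisfy $X_{j+1} \subseteq X_j$ and $X_{j+1} \subseteq P_j$.

Define $h_L = 1$ and $h_j = h_{j+1} + \lceil h_{j+1}/M \rceil$ for $0 \le j < L$. Since $h_j + M \le (1 + 1/M)(h_{j+1} + M)$ and $L \le 3\ln n$, we have
\[
h_0 \le (M+1)e^{L/M} \le (M+1)n^{\delta/2}.
\]
In particular, $4h_0 \le c_0s$ and $|h_0X_0| \le 2h_0n + 1 < 2^L$. As $|h_LX_L| \ge 1$, there is some $j < L$ with
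\[
|h_jX_j| < 2|h_{j+1}X_{j+1}|.
\]
Write $h = h_{j+1}$ and $g = h_j - h \ge h/M$. For any $y \in gX_j$, the sets $hX_{j+1}$ and $y + hX_{j+1}$ both lie in $h_jX_j$ and each occupies more than half of it, so they intersect. Hence,
\begin{equation}\label{eq:stable}
gX_j \subseteq hX_{j+1} - hX_{j+1} \subseteq 2hP_j.
\end{equation}

We claim that $A_j \subseteq 2MP_j$. Indeed, let $a \in A_j$. By \eqref{eq:stable}, $ia \in 2hP_j$ for each $1 \le i \le g$. Let $z_i$ be the vector of coefficients of $ia$ in $2hP_j$. For $i < g$, both $z_i + z_1$ and $z_{i+1}$ represent $(i+1)a$ in $4hP_j$, which is proper because $4h \le c_0s$. It follows that $z_g = gz_1$, so $a \in (2h/g)P_j \subseteq 2MP_j$, as claimed.

Now take $\hat{A} = A_j$, $A' = A_j'$ and $P = 2MP_j$, so that $|A'| \le s$ and $\hat{A} \cup \{0\} \subseteq P$. Since $L \le 3\beta\log m$, for $c < 1/(3\beta)$ we have $|\hat{A}| \ge m - Ls > m - c^{-1}s\log m \ge 0$. Since $c_0sP_j$ is proper and $2M \le c_0s$, for $c \le c_0/(2M)$ both $P$ and $csP$ are proper, and $x + csP \subseteq \Sigma(A')$ for some $x$. Finally, $x \in \Sigma(A')$ and $A' \subseteq P$, so $\gcd(P)$ divides $x$ and this translate is homogeneous.
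\end{proof}

\end{document}
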